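# Optimal single-copy certification of entanglement depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local measurements on one copy of a large quantum state can reveal that it is entangled. This conclusion is weak, since one entangled pair among $N$ qubits already makes it true. We show that the same resources can certify that all but a few of the qubits are entangled with one another, and we find the optimal error probability. Any local test that accepts its target with certainty also accepts some state of entanglement depth at most $N-k$ with probability at least $(2/3)^k$. For almost every stabilizer state, one round of nonadaptive Pauli measurements attains this value exactly, for all $k$ up to order $\sqrt N/\log N$. For large $N$, one copy therefore certifies depth $N-7$ with 95% confidence, and $N-6$ is impossible. For graph states on expanders we give an efficient test whose error is $e^{-\Theta(k)}$ for every $k$ and which can be made tolerant to a constant rate of local faults.

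## INTRODUCTION

An experiment that prepares a many-qubit state should be able to say how many of its qubits are entangled together. This number is the entanglement depth [1,2]. It is usually bounded by estimating a witness on many identical preparations [3]. For graph states, suitable witnesses follow from the entanglement entropies of the cuts [4].

Dimić and Dakić [5] showed that repetition is not always needed. With randomly chosen Pauli measurements, a product of singlets on $N$ qubits always passes a test that fully separable states pass with probability at most $(2/3)^{N/2}$. For a genuinely multipartite entangled target, the linear cluster state, they obtained $(2/3)^{\lfloor N/3\rfloor}$. They also treated ground states with an entanglement gap. All these bounds exclude only fully separable states, so the certified depth is two. They argued that randomizing the test should force the entanglement to be delocalized, but gave no bound for this. The method was later extended to general witnesses, using several copies [6,7].

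Related results come from quantum state verification [8–10]. Li, Wu, Li and Zhu [11] recently proved that every entangled graph state has a Pauli test with the largest possible spectral gap, $2/3$. A state of fidelity $F$ then passes with probability at most $1/3+2F/3$. For connected graphs this gives a single-copy error of $2/3$ against biseparable states, but a bound based on the gap never falls below $1/3$. One test certifies genuine multipartite entanglement with high confidence if the local dimension is large [12,13]. For generic qubit states, Du *et al.* [14] certify inseparability across every cut from $O(\log N)$ copies. To our knowledge, it has not been determined how much depth one copy of a qubit state can certify with high confidence.

We answer this question with two results.

a) *The least possible error against states of depth at most $N-k$ is exactly $(2/3)^k$, for $k$ up to order $\sqrt N/\log N$.* The lower bound covers all targets and all local protocols. Almost every stabilizer state attains it with nonadaptive Pauli measurements.

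b) *Graph states of bounded degree reach error $e^{-\Theta(k)}$ for every $k$.* The same test can have error $(2/3)^{(1/2-\eta)N}$ against fully separable states, for any fixed $\eta>0$. This raises the exponent of Ref. [5] for genuinely multipartite targets from $N/3$ to nearly $N/2$.

We also determine, up to constants in the exponent, the depth error for one- and two-dimensional cluster states. Finally, we treat local noise. Proofs are given in the Appendices.

## RESULTS

### Detection framework

A pure $N$-qubit state has depth at most $m$ if it is a product over blocks of at most $m$ qubits. A mixed state has depth at most $m$ if it is a mixture of such states, possibly with different blocks.

A single-copy test is described by an operator $0\le\Omega\le I$ and accepts $\rho$ with probability $\operatorname{tr}\Omega\rho$. The measurement devices are trusted. We call the test *local* if $\Omega$ is a sum of tensor products of positive single-qubit operators. This includes all protocols built from single-qubit operations and classical communication. A *Pauli test* is a local test of the following form:

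1. A setting $b\in\{X,Y,Z\}^N$ is drawn at random, independently of the source.
2. Qubit $i$ is measured in the basis $b_i$.
3. The run is accepted or rejected by classical processing of the data.

For $1\le k\le N-1$, the figure of merit is

$$P_k=\max\{\operatorname{tr}\Omega\sigma:\ \sigma\text{ has depth at most }N-k\}.\tag{1}$$

An accepted run certifies depth at least $N-k+1$ with confidence $1-P_k$. The quantity studied in Ref. [5] is $P_{\rm sep}=P_{N-1}$.

For a set $A$ of qubits, let $P_A$ be the largest acceptance probability of a state separable across the cut between $A$ and its complement. For $k\le N/3$,

$$P_k\le\max_{k\le|A|\le N/2}P_A.\tag{2}$$

To see this, consider a pure state whose blocks have at most $N-k$ qubits. If one block has at least $k$ qubits, take that block. Otherwise collect blocks until their total size first reaches $k$. Either way we obtain a cut with at least $k$ qubits on each side, across which the state factorizes. For $k>N/3$ we use $P_k\le P_{\lfloor N/3\rfloor}$.

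Appendix A proves two limits. First, for every local test and every target $\rho$,

$$P_k\ge(2/3)^k\operatorname{tr}\Omega\rho.\tag{3}$$

Second, every Pauli test that accepts a stabilizer state with certainty has

$$P_{\rm sep}\ge\Big(\frac{1+\sqrt2}{3}\Big)^N.\tag{4}$$

The base in (4) is about $0.805$, compared with $\sqrt{2/3}\approx0.816$ for singlets. Within this class of tests, the singlet exponent of Ref. [5] cannot be improved by more than 8%. We shall see that the certified depth can be improved far more.

### Example of generic stabilizer states

We identify Pauli strings, up to phases, with vectors in $\mathbb F_2^{2N}$. The weight $|s|$ counts the nonidentity letters of $s$. We put $[s,t]=0$ if $s$ and $t$ commute and $[s,t]=1$ otherwise. A stabilizer state $|\psi\rangle$ determines an $N$-dimensional commuting subspace $S$. For $s\in S$, let $\hat s$ be the signed operator with $\hat s|\psi\rangle=|\psi\rangle$. A setting $b$ reveals the value of every string in the subspace

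$$L_b=\{s:\ s_i\in\{I,b_i\}\text{ for all }i\}.$$

If we knew which $k$ qubits had been detached, we could try to localize a Bell pair on each of them and test those pairs. The difficulty is that the set is unknown, so one setting must examine all the qubits at once. We use rare settings that reveal several stabilizers, each supported on about half of the system.

**The $r$-check test.** Draw $(b,T)$ uniformly among all pairs in which $T$ is an $r$-dimensional subspace of $S\cap L_b$. Measure in the setting $b$, and accept if $\hat s=+1$ for all $s\in T$.

The target always passes.

**Theorem 1.** *There is a constant $c>0$ such that, for all sufficiently large $N$, all but a fraction $2^{-cN}$ of the $N$-qubit stabilizer states have the following properties.*

*(a) For every $1\le r\le\sqrt N/5$, the $r$-check test exists and satisfies*

$$P_k\le(2/3)^k+2^{-r}+2^{-cN}\qquad\text{for all }1\le k\le N-1.\tag{5}$$

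*(b) There is a Pauli test that accepts the state with certainty and satisfies*

$$P_k=(2/3)^k\qquad\text{for all }1\le k\le\frac{\sqrt N}{11\log_2N}.\tag{6}$$

By (3), no local test that always accepts its target can improve on (6), whatever the target is. The case $k=1$ of (6) also follows from Ref. [11]. With $r=\lfloor\sqrt N/5\rfloor$, the bound (5) is optimal up to a factor $1+o(1)$ in the wider range $k\le\sqrt N/3$.

For example, $(2/3)^8+2^{-7}<0.047$. For large $N$, seven parity checks on the outcomes of one run thus certify depth at least $N-7$ with more than 95% confidence. Conversely, $0.86\,(2/3)^7>0.05$. Hence no local test certifies depth $N-6$ at that confidence while accepting any state with probability $0.86$ or more.

The main step of the proof is to show that the operator of the $r$-check test obeys

$$\Omega_r\approx2^{-r}I+(1-2^{-r})\Lambda,\qquad\Lambda=\sum_{s\in S\setminus\{0\}}3^{-|s|}\,\hat s,\tag{7}$$

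with an exponentially small error. A Pauli error $E$ of low weight then escapes in essentially two ways. It may agree with the setting on its whole support, which has probability about $3^{-|E|}$. Or it may flip outcomes without changing any of the $r$ parities, which has probability about $2^{-r}$. Appendix B turns such escape probabilities into a bound for states separable across a cut. Appendices C and D complete the proof.

### Example of cluster states and expanders

Generic stabilizer states need many gates, and (5) stops improving when $k$ is of order $\sqrt N$. We next consider graph states [15] of bounded degree, which are prepared by circuits of constant depth.

Let the graph have maximum degree $\Delta$ and generators $K_u=X_u\prod_{v\sim u}Z_v$. Two edges *conflict* if they coincide, share a vertex, or are joined by an edge. Each edge conflicts with at most $D=2\Delta^2-2\Delta+1$ edges. An *induced matching* is a set of edges in which no two distinct members conflict.

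Fix an induced matching $\mathcal M_0$, possibly empty. Give its edges weight $w\ge1$ and all other edges weight one.

**The matching test.** Start with all edges available. Repeatedly select an available edge with probability proportional to its weight, and make all edges that conflict with it unavailable. When none remain, measure every unmatched qubit in $Z$. Measure each selected pair $\{u,v\}$ in $XZ$, $ZX$ or $YY$, chosen uniformly and independently. This checks $K_u$, $K_v$ or $K_uK_v$. Accept if no check is violated.

The three checks on an edge, and the idea of placing the edges at random, come from Ref. [5]. The new point is a bound that holds for all cuts simultaneously. Let $\partial A$ be the set of edges leaving $A$.

**Theorem 2.** *The graph state passes the matching test with certainty, and for every set $A$,*

$$P_A\le\Big(1+\frac1{3w}\Big)^{-|\partial A|/D}.\tag{8}$$

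*If $0<\eta\le1/3$ and $w\ge D(3/2)^D/\eta$, then also*

$$P_{\rm sep}\le(2/3+\eta)^{|\mathcal M_0|}.\tag{9}$$

We take $w=1$ in the following three examples.

*Linear cluster state with periodic boundaries.* A partition of the ring into blocks of size at most $m<N$ has at least $N/m$ edges between different blocks. A random union of blocks cuts half of these on average, so some union cuts at least half. By (8), states of depth at most $m$ pass with probability at most $(3/4)^{N/(10m)}$. At any fixed confidence, one copy therefore certifies a depth proportional to $N$.

The exponent has the optimal order. Dephasing $\lceil N/m\rceil$ evenly spaced qubits in $Z$ leaves depth at most $m$ and retains the target with weight $2^{-\lceil N/m\rceil}$.

*Square-lattice cluster state.* On a square grid, $|\partial A|\ge\sqrt{|A|}$ for $|A|\le N/2$ [16]. Hence $P_k\le(3/4)^{\sqrt k/25}$ for $k\le N/3$, and one copy certifies depth $N-O(\log^2(1/\varepsilon))$ with confidence $1-\varepsilon$. This order is again optimal, because dephasing $O(\sqrt k)$ qubits detaches a corner of $k$ qubits.

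*Expanders.* For all large $N$ there are graphs of bounded degree with $|\partial A|\ge\gamma|A|$ whenever $|A|\le N/2$, where $\gamma>0$ is a constant [17]. They give $P_k\le e^{-c'k}$ for a constant $c'>0$. Together with (3), this shows that the optimal error is $e^{-\Theta(k)}$ throughout $1\le k\le N-1$.

A suitable choice of $\mathcal M_0$ and $w$ gives both kinds of guarantee at once.

**Corollary.** *For every $\eta>0$ there are a constant $c_\eta>0$ and an infinite family of connected graphs of bounded degree whose matching test satisfies*

$$P_{\rm sep}\le(2/3)^{(1/2-\eta)N}\qquad\text{and}\qquad P_k\le e^{-c_\eta k}\quad\text{for all }k.\tag{10}$$

### Tolerance to noise

All the tests constructed above have $\Omega\ge|\psi\rangle\langle\psi|$, so a preparation of fidelity $F$ passes with probability at least $F$. Under local noise, however, the fidelity is exponentially small. We therefore let the matching test accept when at most $t$ checks are violated. Appendix E shows that then

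$$P_A\le2^t\Big(1+\frac1{6w}\Big)^{-|\partial A|/D}.\tag{11}$$

Suppose an arbitrary channel acts on an unknown set of at most $\tau$ qubits. Checks that avoid these qubits are still satisfied, and each qubit enters at most $\Delta$ checks. With $t=\Delta\tau$, the damaged state passes with certainty. On an expander, one copy then certifies depth

$$N-O\big(\tau+\log(1/\varepsilon)\big)$$

with confidence $1-\varepsilon$. Both terms are necessary. Resetting $\tau$ qubits lowers the depth to at most $N-\tau$, and the logarithm is forced by (3).

If the qubits fail independently with a small constant probability $p$, take $\tau=\lceil2pN\rceil$. By the Chernoff bound, the noisy state passes with probability at least $1-e^{-pN/3}$.

## DISCUSSION

A single copy cannot certify full depth $N$ for qubits with high confidence, but it can come within a constant of it. Each qubit conceded reduces the optimal error by a factor of exactly $2/3$, and almost every stabilizer state achieves this tradeoff.

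Theorem 1 is asymptotic, and its constants are not suited to small devices. For fixed $r$, the $r$-check test can be sampled approximately in polynomial time for most targets (Appendix C). We do not have an efficient sampler for the exact test. It also remains open whether the constant $2/3$ can be attained when $k$ is much larger than $\sqrt N$. In that range our bounds on the exponent agree only up to a constant factor.

## Appendix A: Proof of the lower bounds (3) and (4)

**Bound (3).** The factor $2/3$ is familiar from local tests of a Bell pair [8,9]. Measuring a qubit in a uniformly random Pauli basis and keeping the resulting eigenstate implements the self-adjoint channel

$$\mathcal D(F)=\tfrac13\big(F+I\operatorname{tr}F\big).$$

For $F\ge0$ we have $F\le I\operatorname{tr}F$, so $\mathcal D(F)\ge\frac23F$. Applying this to $k$ factors in every product term of a local $\Omega$ gives $(\mathcal D^{\otimes k}\otimes\mathrm{id})(\Omega)\ge(2/3)^k\Omega$. The state $(\mathcal D^{\otimes k}\otimes\mathrm{id})(\rho)$ has depth at most $N-k$, which proves (3).

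**Bound (4).** Let $\pi$ be the distribution of settings and put $S_b=S\cap L_b$. Dephasing the target in the basis $b$ gives the fully separable state

$$\sigma_b=2^{-N}\sum_{s\in S_b}\hat s.$$

Its support projector is $\Pi_b=|S_b|^{-1}\sum_{s\in S_b}\hat s$. The test accepts every outcome that the target can produce, so $\Omega\ge\sum_b\pi(b)\Pi_b$, as noted in Ref. [10].

Let two settings $b,b'$ differ exactly on the set $J$. Restricting the supports of the elements of $S_b$ and $S_{b'}$ to $J$ gives binary codes $C,C'\subseteq\mathbb F_2^J$. An element of $S_b$ lies in $S_{b'}$ exactly when it is trivial on $J$. Therefore

$$\operatorname{tr}\Pi_b\sigma_{b'}=\frac{|S_b\cap S_{b'}|}{|S_b|}=2^{-\dim C},\qquad\operatorname{tr}\Pi_{b'}\sigma_b=2^{-\dim C'}.$$

Stabilizers commute, so $C\perp C'$ and $\dim C+\dim C'\le|J|$. The mean of the two traces is thus at least $2^{-|J|/2}$.

For $\sigma=\sum_b\pi(b)\sigma_b$ this gives $\operatorname{tr}\Omega\sigma\ge\pi^{\mathsf T}B^{\otimes N}\pi$, where $B$ is the $3\times3$ matrix with diagonal entries $1$ and other entries $2^{-1/2}$. This matrix is positive definite and has eigenvalue $1+\sqrt2$ on the constant vector. The component of $\pi$ along the constant vector has squared norm $3^{-N}$, and (4) follows. ∎

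## Appendix B: A bound for states separable across a cut

For a function $a$ on $S$ and a Pauli string $E$, write

$$\tilde a(E)=\sum_{s\in S}a(s)(-1)^{[s,E]}.$$

This is the eigenvalue of $\sum_sa(s)\hat s$ on $E|\psi\rangle$.

**Lemma.** *Suppose no nonzero element of $S$ is supported in $A$. Let $a\ge0$ and $0\le x\le1$, and assume $\tilde a(E)\le x^{|E|}+\delta$ for every $E$ supported in $A$. Then every state $\sigma$ separable across the cut satisfies*

$$\sum_{s\in S}a(s)\operatorname{tr}\hat s\sigma\le\Big(\frac{1+x}2\Big)^{|A|}+\delta.$$

*Proof.* Write $\hat s=\pm s_A\otimes s_{\bar A}$. A string on $A$ that commutes with every $s_A$ lies in $S^\perp=S$, and is therefore zero. So the restriction $s\mapsto s_A$ is onto, and its kernel $S_0$ has dimension $N-2|A|$.

The operators of $S_0$ act only on $\bar A$ and commute with every $\hat s$. Measuring them preserves both separability and the expectation to be bounded. We may therefore take $\sigma=\alpha\otimes\beta$ pure, with $\beta$ in one joint eigenspace of $S_0$. This eigenspace has dimension $2^{|A|}$.

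Choose elements of $S$ that restrict to $X_i$ and $Z_i$ for $i\in A$. Their factors on $\bar A$ preserve the eigenspace and obey the commutation relations of the $X_i$ and $Z_i$. They identify the eigenspace with a copy of the qubits in $A$, on which every $s_{\bar A}$ acts as $\pm s_A$. Under this identification,

$$|\operatorname{tr}\hat s\sigma|=|\langle s_A\rangle_\alpha\langle s_A\rangle_\beta|\le\tfrac12\big(\langle s_A\rangle_\alpha^2+\langle s_A\rangle_\beta^2\big).$$

It remains to bound $\sum_sa(s)\langle s_A\rangle_\alpha^2$ for an arbitrary pure state $\alpha$ on $A$.

The numbers $q(E)=2^{-|A|}\langle E\rangle_\alpha^2$ form a probability distribution on the strings on $A$. Expanding $\alpha$ in Pauli strings gives the known Fourier identity [18]

$$\langle P\rangle_\alpha^2=\operatorname{tr}(\alpha P\alpha P)=\sum_Eq(E)(-1)^{[P,E]}.$$

Hence

$$\sum_sa(s)\langle s_A\rangle_\alpha^2=\sum_Eq(E)\tilde a(E)\le\sum_Eq(E)x^{|E|}+\delta.$$

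Let $J\subseteq A$ contain each qubit independently with probability $x$, so that $x^{|E|}=\Pr[\operatorname{supp}E\subseteq J]$. Then

$$\sum_Eq(E)x^{|E|}=\mathbb E_J\big[2^{|J|-|A|}\operatorname{tr}\alpha_J^2\big]\le\mathbb E_J\,2^{|J|-|A|}=\Big(\frac{1+x}2\Big)^{|A|}.\qquad∎$$

## Appendix C: Proof of the depth bound (5)

There are $\prod_{i=1}^N(2^i+1)$ stabilizer subspaces [19]. Those containing a fixed commuting subspace $U$ of dimension $j$ correspond to the stabilizer subspaces of $U^\perp/U$. A uniformly random $S$ therefore contains $U$ with probability

$$p_j=\prod_{i=0}^{j-1}\frac1{2^{N-i}+1}.$$

We call a property *typical* if its failure probability is exponentially small in $N$. Put $\delta=2^{-N/200}$. Let $g(s)=3^{-|s|}$ for $s\in S\setminus\{0\}$ and $g(s)=0$ otherwise, so that $\Lambda=\sum_sg(s)\hat s$.

Random graph states are known to have settings that reveal of order $\sqrt N$ stabilizers [11,20]. The first step below determines the average of the tests built from such settings.

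### 1. The test operator

Let $Q$ be the distribution in which $b$ is uniform and the strings $s_1,\dots,s_r$ are independent and uniform in $L_b$. Call their span $U$. The law of $s_1$ is $\mu(s)=2^{-N}3^{-|s|}$.

The $r$-check test is $Q$ conditioned on the event $\mathcal G=\{\dim U=r,\ U\subseteq S\}$, with $T=U$. Given $(b,T)$, the accepting projector is $2^{-r}\sum_{s\in T}\hat s$, and $s_1$ is uniform in $T\setminus\{0\}$. Put

$$h(s)=\frac{Q(s_1=s,\ \mathcal G)}{p_r},\qquad H=\sum_sh(s).$$

If $H>0$, the test exists and

$$\Omega_r=2^{-r}I+(1-2^{-r})\sum_s\frac{h(s)}H\,\hat s.\tag{C1}$$

For $s\ne0$ define $R_s=(p_1/p_r)\,Q(\mathcal G\mid s_1=s)$, so that $h(s)=(1+2^{-N})g(s)R_s$. For quantities depending on $s$ and $S$, write

$$\langle\!\langle Y\rangle\!\rangle=\sum_{s\ne0}\mu(s)\,\mathbb E_S[Y_s\mid s\in S].$$

The first moment is $\langle\!\langle R\rangle\!\rangle=Q(\dim U=r)\ge1-2^{r-N}$.

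For the second moment, draw $s$ from $\mu$. Then draw two independent samples of $Q$ conditioned on $s_1=s$, with settings $b,b'$ and spans $U,U'$. We have

$$\langle\!\langle R^2\rangle\!\rangle=\frac{p_1}{p_r^2}\,\mathbb E\Big[\mathbf 1_{\{\dim U=\dim U'=r\}}\Pr_S(U+U'\subseteq S)\Big].\tag{C2}$$

In this double sample the qubits are independent. At qubit $i$ the two bases can differ only if $s$ is trivial there, so $b_i\ne b_i'$ has probability $\frac12\cdot\frac23=\frac13$. The bits that indicate whether $s_2,\dots,s_r,s_2',\dots,s_r'$ are nontrivial at $i$ are independent and uniform, given $s$, $b$ and $b'$. With $\ell=r-1$, we also have

$$\frac{p_1p_{2r-1}}{p_r^2}=\prod_{i=1}^{\ell}\frac{2^{N-i}+1}{2^{N-i-\ell}+1}\le2^{\ell^2}.$$

We split (C2) according to $\dim(U\cap U')=1+j$.

*The case $j=0$.* The probability over $S$ equals $p_{2r-1}$ if $U$ and $U'$ commute, and zero otherwise. They commute when the $\ell^2$ bits $[s_u,s_v']$ with $u,v\ge2$ all vanish. Expand this condition in characters indexed by binary $\ell\times\ell$ matrices $M$. For uniform bit vectors $y,y'$, the mean of $(-1)^{y^{\mathsf T}My'}$ is $2^{-\operatorname{rank}M}$. The probability of commuting is therefore

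$$2^{-\ell^2}\sum_M\Big(\frac23+\frac13\,2^{-\operatorname{rank}M}\Big)^N\le2^{-\ell^2}+(5/6)^N.$$

This case contributes at most $1+2^{\ell^2}(5/6)^N$.

*The case $1\le j\le\ell$.* The probability over $S$ is at most $p_{2r-1-j}\le2^{jN}p_{2r-1}$. Extend $s$ to a basis of $U\cap U'$, and express the $j$ added vectors in both ordered bases. There are at most $2^{2rj}$ choices of coefficients. On each side, the coefficient vectors remain independent after the coefficient of $s$ is deleted.

For a fixed such choice, the resulting letters at qubit $i$ are uniform in $\{I,b_i\}^j$ on one side and independently uniform in $\{I,b_i'\}^j$ on the other. They agree with probability

$$\tfrac23\,2^{-j}+\tfrac13\,4^{-j}\le\tfrac56\,2^{-j}.$$

This case contributes at most $2^{\ell^2+2rj}(5/6)^N$.

Summing the cases gives $\langle\!\langle R^2\rangle\!\rangle\le1+2^{3r^2}(5/6)^N$. Since $r^2\le N/25$ and $\log_2(6/5)>0.26$,

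$$\langle\!\langle(R-1)^2\rangle\!\rangle\le2^{3r^2}(5/6)^N+2^{r+1-N}=O(2^{-0.14N}).$$

By the Cauchy–Schwarz inequality,

$$\mathbb E\sum_s|h(s)-g(s)|\le\langle\!\langle|R-1|\rangle\!\rangle+2^{-N}=O(2^{-0.07N}).$$

Markov's inequality and a union bound over $r$ show that typically

$$\sum_s|h(s)-g(s)|\le\delta\qquad\text{for all }r\le\sqrt N/5.\tag{C3}$$

### 2. Small cuts

The number of strings of weight at most $0.08N$ is at most

$$2^{N(H_2(0.08)+0.08\log_23)}\le2^{0.53N},$$

where $H_2$ is the binary entropy. Each nonzero string lies in $S$ with probability $p_1<2^{-N}$. So $S$ typically contains no nonzero string of such low weight.

For a real function $f$ with $f(0)=0$, the pair probabilities give

$$\operatorname{Var}\sum_{s\in S}f(s)=(p_1-p_2)\sum_sf(s)^2+\Big(\frac{p_2}2-p_1^2\Big)\Big(\sum_sf(s)\Big)^2+\frac{p_2}2\sum_{s,t}f(s)f(t)(-1)^{[s,t]}.$$

The sums on the right run over all strings. Here $p_2/2=p_1/(2^N+2)\le p_1^2$, and the matrix $(-1)^{[s,t]}$ has operator norm $2^N$. The variance is therefore at most $2p_1\sum_sf(s)^2$.

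Taking $f(s)=3^{-|s|}(-1)^{[s,E]}$ for $s\ne0$ gives

$$\mathbb E\,\tilde g(E)=\frac{2^N3^{-|E|}-1}{2^N+1},\qquad\operatorname{Var}\tilde g(E)\le2\,(2/3)^N\le2\cdot2^{-0.58N}.$$

Chebyshev's inequality and a union bound show that typically

$$\big|\tilde g(E)-3^{-|E|}\big|\le2\delta\qquad\text{whenever }|E|\le0.08N.\tag{C4}$$

For $|A|\le0.08N$, the Lemma with $x=1/3$ now shows that every $\sigma$ separable across the cut satisfies

$$\operatorname{tr}\Lambda\sigma\le(2/3)^{|A|}+2\delta.\tag{C5}$$

### 3. Large cuts

Let $|A|\le N/2$, and let $d_A$ be the dimension of the subspace of $S$ supported in $A$. There are at most $\prod_{i=0}^{j-1}2^{2|A|-i}\le1/p_j$ ordered, independent, commuting $j$-tuples of strings on $A$. The expected number of them inside $S$ is thus at most one.

If $d_A\ge j$, then $S$ contains at least $|\mathrm{GL}_j(\mathbb F_2)|\ge2^{j^2-2}$ such tuples. Take $j=\lceil2\sqrt N\rceil$. Markov's inequality and a union bound over $A$ show that typically $d_A\le2\sqrt N$ for all these sets.

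Every joint eigenvector of the stabilizers has a reduced state on $A$ with largest eigenvalue $2^{d_A-|A|}$. This bounds its fidelity with any $\sigma$ separable across the cut. These eigenvectors diagonalize $\Lambda$, so Hölder's inequality gives

$$\operatorname{tr}\Lambda\sigma\le\big(2^{d_A-|A|}\operatorname{tr}\Lambda^4\big)^{1/4}.\tag{C6}$$

Next,

$$\operatorname{tr}\Lambda^4=2^N\sum_{s_1+s_2+s_3+s_4=0}g(s_1)g(s_2)g(s_3)g(s_4).$$

Four nonzero vectors with sum zero are all equal, or form two equal pairs, or span three dimensions. The weights in these three cases are bounded using the following sums over all strings, each of which factorizes over the qubits:

$$\sum_s81^{-|s|}=\Big(\frac{28}{27}\Big)^N,\qquad\sum_s9^{-|s|}=\Big(\frac43\Big)^N,\qquad\sum_{s_1+\dots+s_4=0}\ \prod_{u=1}^43^{-|s_u|}=\Big(\frac{112}{27}\Big)^N.$$

With $p_1\le2^{-N}$, $p_2\le2\cdot4^{-N}$ and $p_3\le8\cdot8^{-N}$, we obtain

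$$\mathbb E\operatorname{tr}\Lambda^4\le2^N\Big[p_1\Big(\frac{28}{27}\Big)^N+3p_2\Big(\frac43\Big)^{2N}+p_3\Big(\frac{112}{27}\Big)^N\Big]\le15\Big(\frac{28}{27}\Big)^N.$$

Since $\log_2(28/27)<0.053$, typically $\operatorname{tr}\Lambda^4\le2^{0.055N}$. For $|A|>0.08N$, the right side of (C6) is then at most $2^{-0.00625N+\sqrt N/2}$. This is below $\delta$ for large $N$, so (C5) holds for all $|A|\le N/2$.

### 4. Conclusion

By (C3) and the case $E=0$ of (C4), $|H-1|\le3\delta$. The test therefore exists, and $\sum_s|h(s)/H-g(s)|\le4\delta$. By (C1), the error in (7) has operator norm at most $4\delta$.

Let $\omega(E)$ be the probability that $E$ commutes with all of $T$. It is the eigenvalue of $\Omega_r$ on $E|\psi\rangle$. From (C5) and (C4) we get

$$P_A\le(2/3)^{|A|}+2^{-r}+6\delta\qquad(|A|\le N/2),\tag{C7}$$

$$\omega(E)\le3^{-|E|}+2^{-r}+6\delta\qquad(|E|\le0.08N).\tag{C8}$$

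Equations (2) and (C7) prove (5) for $k\le N/3$. For larger $k$, use $P_k\le P_{\lfloor N/3\rfloor}$ and $(2/3)^{\lfloor N/3\rfloor}\le\delta$. ∎

*Remark on sampling.* Fix $r$ and a small $\nu>0$. Given an $r$-dimensional $U\subseteq S\cap L_b$, the mean of $|S\cap L_b|$ is at most $2^r+2^Np_{r+1}/p_r\le2^{r+1}$. Apply Markov's inequality twice. For all but a fraction $2\nu+o(1)$ of the targets, the settings with $|S\cap L_b|>2^r\nu^{-2}$ then carry probability at most $2\nu$ in the test.

The remaining settings can be sampled by rejection. Draw $b$ uniformly and compute $S\cap L_b$ by Gaussian elimination. Discard $b$ if the size bound fails. Otherwise keep it with probability equal to the number of independent $r$-tuples in $S\cap L_b$ divided by $(2^r\nu^{-2})^r$, and choose $T$ uniformly. A trial succeeds with probability at least $2^{rN}p_r(H-\nu)(2^r\nu^{-2})^{-r}$. Since $2^{rN}p_r\ge1/2$, the expected number of trials is bounded independently of $N$.

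## Appendix D: Proof of the exact value (6)

We modify the $r$-check test so that $\omega(E)=3^{-|E|}$ holds exactly at low weight. The correction from almost independence to exact independence is in the spirit of Refs. [21,22].

Take a typical $S$ and set

$$r=\lfloor\sqrt N/5\rfloor,\qquad K=\Big\lfloor\frac{\sqrt N}{11\log_2N}\Big\rfloor,\qquad n=(4N)^K,\qquad\kappa=2^{1-r}.$$

For large $N$ we have $2^{-r}+6\delta\le\kappa$. Because $2/11<1/5$, we also have

$$30\,n^2\kappa\le(2/3)^K.\tag{D1}$$

Let $\pi$ be the law of $(b,T)$. Fix $A$ with $1\le|A|\le2K$, and let $E$ range over the $3^{|A|}$ strings with support exactly $A$. The event $b_A=E$ implies that $E$ commutes with $T$. By (C8),

$$\pi(b_A=E)+\pi\big(b_A\ne E,\ [E,T]=0\big)\le3^{-|A|}+\kappa.$$

The first terms sum to one over $E$. Consequently

$$\sum_E\pi\big(b_A\ne E,\ [E,T]=0\big)\le3^{|A|}\kappa,\qquad\sum_E\big|\pi(b_A=E)-3^{-|A|}\big|\le2\cdot3^{|A|}\kappa.\tag{D2}$$

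*Removing undetected errors.* Call $(b,T)$ bad if some $E\notin L_b$ with $|E|\le K$ commutes with $T$. Since $\sum_{|A|\le K}3^{|A|}\le n$, the first bound in (D2) gives $\pi(\text{bad})\le n\kappa$. Let $\pi'$ be $\pi$ conditioned on not being bad.

*Balancing the bases.* Identify $\{X,Y,Z\}$ with $\mathbb Z_3$, and put $\chi_u(b)=\zeta^{u\cdot b}$ for $u\in\mathbb Z_3^N$, where $\zeta$ is a primitive cube root of unity. For $1\le|u|\le2K$, the second bound in (D2) and the bound on $\pi(\text{bad})$ give

$$|\mathbb E_{\pi'}\chi_u|\le2\cdot9^K\kappa+2n\kappa\le4n\kappa.$$

Consider the matrix $\Gamma_{uv}=\mathbb E_{\pi'}\chi_{v-u}$, indexed by vectors of weight at most $K$. It has at most $n$ rows, so $\Gamma-I$ has induced $\ell_1$ norm at most $4n^2\kappa<1/2$. Let $e_0$ be the unit vector at $u=0$. By the Neumann series, $\Gamma z=e_0$ has a unique solution, and $\|z-e_0\|_1\le8n^2\kappa$.

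Since $\Gamma_{-u,-v}=\overline{\Gamma_{uv}}$, uniqueness gives $z_{-v}=\overline{z_v}$. The function $F(b)=\sum_vz_v\chi_v(b)$ is therefore real, and $|F-1|\le8n^2\kappa<1$.

Define $\pi''=F\pi'$. The equation $\Gamma z=e_0$ says that $\pi''$ is normalized and that all its nontrivial characters of weight at most $K$ have mean zero. Under $\pi''$, any $K$ letters of $b$ are thus exactly uniform.

*The modified test.* Draw $(b,T)$ from $\pi''$. The target still passes with certainty. No bad pair occurs, so for $|E|\le K$,

$$\omega(E)=\pi''(E\in L_b)=3^{-|E|}.$$

The test operator is a nonnegative combination of stabilizers. The Lemma gives $P_A\le(2/3)^{|A|}$ for $|A|\le K$.

Passing from $\pi$ to $\pi''$ changes any acceptance probability by at most $9n^2\kappa$. For $K<|A|\le N/2$, equations (C7) and (D1) therefore give

$$P_A\le(2/3)^{K+1}+10n^2\kappa\le(2/3)^K.$$

By (2), $P_k\le(2/3)^k$ for all $k\le K$. The reverse inequality is (3). ∎

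## Appendix E: Proof of the graph-state bounds (8)–(11)

Let $\mathcal M$ be the selected matching and $f$ the number of violated checks. Because $\mathcal M$ is induced, every outside neighbour of a matched pair is measured in $Z$. All the checks can therefore be evaluated, and the graph state satisfies them.

**A fixed matching.** Take $0\le\xi<1$ and put $\theta=(2+\xi)/3$, with the convention $0^0=1$. Condition on $\mathcal M$ and on the outcomes of the unmatched qubits. This preserves separability across any cut. After local $Z$ corrections, the three checks on a pair are the stabilizers $XZ$, $ZX$ and $YY$ of a maximally entangled state.

Score a satisfied check as $1$ and a violated one as $\xi$. The mean score of a pair is represented by

$$\frac{1+\xi}2\,I+\frac{1-\xi}6\,(XZ+ZX+YY).$$

This operator has eigenvalue $1$ on the maximally entangled state and $x=(1+2\xi)/3$ on its orthogonal complement. Bound the scores of the pairs that do not cross the cut by one, and apply the Lemma to the tensor product over the crossing pairs. For states separable across the cut at $A$, this gives

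$$\mathbb E[\xi^f\mid\mathcal M]\le\theta^{|\mathcal M\cap\partial A|}.\tag{E1}$$

For a fully separable state we may choose a cut that splits every pair of $\mathcal M$, and the bound becomes $\theta^{|\mathcal M|}$.

**The random matching.** Fix a set of edges $\mathcal F$ and a number $0<y\le1$. At any stage, let $m$ be the number of selected edges in $\mathcal F$ and $R$ the number of available edges in $\mathcal F$. Selecting an available edge $e$ reduces $R$ by some $d_e\le D$. Counting conflicting pairs gives $\sum_ed_e\le DR$.

The process $\theta^my^R$ is a supermartingale if, at every stage,

$$\sum_{e\ \text{available}}w_e\big(\theta^{\mathbf 1[e\in\mathcal F]}y^{-d_e}-1\big)\le0,\tag{E2}$$

where $w_e$ is the weight of $e$. The process ends with $R=0$ after boundedly many steps, so (E2) implies $\mathbb E\,\theta^{|\mathcal M\cap\mathcal F|}\le y^{|\mathcal F|}$.

First take $\mathcal F=\partial A$ and $y^{-D}=1+(1-\theta)/w$. Convexity gives $y^{-d}-1\le d(1-\theta)/(wD)$ for $0\le d\le D$. The left side of (E2) equals

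$$\sum_ew_e(y^{-d_e}-1)-(1-\theta)\sum_{e\in\mathcal F}w_ey^{-d_e},$$

with both sums over available edges. The first term is at most $(1-\theta)R$, and the subtracted term is at least $(1-\theta)R$. So (E2) holds, and with (E1),

$$\mathbb E\,\xi^f\le\Big(1+\frac{1-\xi}{3w}\Big)^{-|\partial A|/D}.$$

Setting $\xi=0$ proves (8). Setting $\xi=1/2$ and using $\Pr[f\le t]\le2^t\,\mathbb E\,2^{-f}$ proves (11).

Next take $\mathcal F=\mathcal M_0$, $\theta=2/3$ and $y=2/3+\eta$. Each of the $R$ available edges of $\mathcal M_0$ has $d_e=1$ and contributes $-w\eta/y\le-w\eta$ to (E2). At most $DR$ other edges have $d_e>0$, and each contributes at most $(3/2)^D$. Thus (E2) holds when $w\eta\ge D(3/2)^D$, which proves (9).

**The Corollary.** Start from an expander on $n$ vertices with maximum degree $\Delta_0$ and expansion constant $\gamma$. To each vertex attach $j$ paths, each consisting of two new vertices. Then $N=(2j+1)n$. The outer edges of these paths form an induced matching $\mathcal M_0$ of size $jN/(2j+1)$. Choosing $j$ large and then $w$ large, both independently of $n$, turns (9) into the first bound in (10).

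It remains to check that the new graph is an expander. Call an original vertex together with its paths a cell, and let $|A|\le N/2$. Every cell split by $A$ contains an edge of $\partial A$, so at most $|\partial A|$ cells are split.

Let $n_A\le n/2$ cells lie wholly in $A$. At least $\gamma n_A$ original edges leave this set of cells. Each of these edges lies in $\partial A$ or ends in a split cell, so $\gamma n_A\le(1+\Delta_0)|\partial A|$. It follows that

$$|A|\le(2j+1)\Big(1+\frac{1+\Delta_0}{\gamma}\Big)|\partial A|.$$

Equations (2) and (8), together with $P_k\le P_{\lfloor N/3\rfloor}$ for $k>N/3$, give the second bound in (10). ∎
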